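# Hamming Cubes and the Failure of the Coarse Novikov Conjecture in $K$- and $L$-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a locally finite metric space whose coarse assembly maps in algebraic $K$-theory and in $L$-theory, with integer coefficients, are neither injective nor surjective. In $L$-theory both failures are rational, and so they are in $K$-theory over every prime field. The space embeds coarsely into Hilbert space and does not have bounded geometry. We also realize non-zero Whitehead torsion with arbitrarily small control, so the dimension bound in the algebraic thin $h$-cobordism theorem cannot be removed.

**Contents.** 1 Introduction · 2 Basics · 3 Matrix Factorizations · 4 The $K$-Theory of Hamming Cubes · 5 Signatures over Hamming Cubes · 6 The Coarse Assembly Map · 7 Thin Automorphisms

## 1 Introduction

Controlled algebra approaches the Farrell–Jones and Novikov conjectures through one principle: a class with sufficiently good control comes from homology. The large-scale form of this principle concerns the coarse assembly map
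$$\alpha_X\colon \operatorname*{colim}_{d} H^{lf}_*\big(P_d(X);E(R)\big)\longrightarrow E_*\big(\mathcal C^{lf}(X;R)\big)$$
of a metric space $X$ and a ring $R$. Here $P_d(X)$ is the Rips complex, and $E$ is non-connective $K$-theory or $L=L^{\langle-\infty\rangle}$. The *bounded isomorphism conjecture* says that $\alpha_X$ is bijective. It is stated for all locally compact spaces in $K$-theory [Ze1, Ze2] and for all locally finite spaces in $L$-theory [GTY]. Injectivity alone is the algebraic form of the *coarse Novikov conjecture*.

The conjecture holds for spaces of bounded geometry and finite decomposition complexity [GTY, RTY]. Zeggel proved its $K$-theoretic version for box spaces of Farrell–Jones groups and for graphs of large girth [Ze1, Ze2]. These include expanders for which the analytic assembly map is not surjective, cf. [HLS].

The analytic map also fails to be injective, for Yu's sequence of spheres [Yu] and for recent examples of bounded geometry [OA1, OA2]. Those results take place in $C^*$-completions. The flexible manifolds of [DFW] exploit the difference between the homology of a space and that of its Rips complexes. This leaves the question whether $\alpha_X$ itself can lose a homology class, and whether anything goes wrong over $\mathbb Z$, the ring that matters for manifolds.

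### 1.1 Result

**Theorem A.** *There is a locally finite metric space $X$ that embeds coarsely into Hilbert space and has the following properties.*

1. *In $L$-theory over $\mathbb Z$, the kernel and the cokernel of $\alpha_X$ contain elements of infinite order.*
2. *In $K$-theory over $\mathbb Z$, the map $\alpha_X$ is not injective, and its cokernel contains elements of infinite order.*
3. *In $K$-theory over any field, the cokernel contains elements of infinite order. So does the kernel if the field is $\mathbb Q$ or has positive characteristic.*

The space is a union of quotients $G\backslash G^m$. Here $G$ is a finite group acting diagonally, and $G^m$ carries the Hamming metric. Every non-trivial element of $G$ moves every point by the distance $m$. For large $m$, a morphism of bounded propagation should therefore see nothing of the group ring beyond the homology of $BG$. It sees much more.

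**Theorem B.** *There is a constant $C$ such that the following holds for all finite groups $G$ and all $m\ge2$. Every element of $\widetilde K_0(\mathbb ZG)$ is represented by an equivariant idempotent over $G^m$ of propagation at most $C$. If $G$ is abelian, every element of $SK_1(\mathbb ZG)$ is represented by an equivariant automorphism over $G^m$ which, together with its inverse, has propagation at most $C$.*

The space $X$ does not have bounded geometry. Our results are therefore no counterexample to the Farrell–Jones or Novikov conjecture for groups. For bounded geometry we obtain only a quantitative restriction, Corollary 7.2.

Both theorems come from matrices of functions on $\{0,1\}^m$. In characteristic zero the rank of an idempotent is its trace, so an idempotent of low polynomial degree has a rank function of low degree. Over $\mathbb F_p$ we find idempotents of degree two whose rank function has degree $m$. Over $\mathbb Q$ we find the analogous behaviour for determinants and signatures.

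Several ingredients have earlier sources. Adding anticommuting operators in order to keep propagation one on a cube occurs in [Hua]. Lifting a complex across the equation of a hypersurface is Eisenbud's device [Eis]. Linear subspaces of quadrics and infinitesimal thickenings underlie the modules of [DHM, RS]. The cubes $G^m$ were used in coarse geometry by Nowak [Now]. Our kernel classes over $\mathbb F_p$ are coarse versions of those of Ullmann and Wu [UW].

### 1.2 Outline

Section 2 introduces the controlled categories and relates $\alpha_X$ to the assembly maps of finite groups. Section 3 produces matrices of bounded degree from vector bundles on a thickened hypersurface. We apply this to $K$-theory in Section 4, where Theorem B is proved, and to signatures in Section 5. Theorem A is proved in Section 6. The last section discusses the thin $h$-cobordism theorem.

## 2 Basics

### 2.1 Controlled Categories

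Coefficient rings are $\mathbb Z$ or fields. Let a group $G$ act freely and isometrically on a proper metric space $Y$. A *module over $Y$* is a sum $M=\bigoplus_y M_y$ of finitely generated free $R$-modules with locally finite support, together with a $G$-action such that $gM_y=M_{gy}$. The *propagation* of a linear map is the supremum of $d(y,y')$ over its non-zero entries $M_y\to M'_{y'}$.

Equivariant maps of finite propagation form an additive category with involution. We write it as $\mathcal C_G(Y;R)$ if the action is cocompact, and as $\mathcal C^{lf}(Y;R)$ if $G$ is trivial.

The category $\mathcal O(Y)$, with either decoration, consists of modules over $Y\times\mathbb N$. Its morphisms have finite propagation, and their propagation in $Y$ tends to zero as the $\mathbb N$-coordinate grows. The modules with bounded support in $\mathbb N$ form a subcategory $\mathcal T(Y)\simeq\mathcal C(Y)$. The homotopy fibre of $E(\mathcal T(Y))\to E(\mathcal O(Y))$ defines the homology of $Y$, and its map to $E(\mathcal T(Y))$ is the assembly map, see [Ze1, Section 3] and [CP]. For a finite free $G$-complex it factors through the classical assembly map $H_*(BG;E(R))\to E_*(RG)$. Rips complexes carry the $\ell^1$ path metric.

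We use the basic theorems of $K$-theory [Wei] freely. We also use the *product theorem* [KW]: for any sequence of exact categories $\mathcal E_n$ and any $j\ge0$, the map $K_j(\prod_n\mathcal E_n)\to\prod_nK_j(\mathcal E_n)$ is bijective.

### 2.2 Hamming Cubes

Fix finite groups $G_n$ and integers $m_n\ge2$. Give $H_n=G_n^{m_n}$ the Hamming metric and the diagonal left action.

**Definition 2.1.** For a sequence of rings $R_n$, consider the subcategory of $\prod_n\mathcal C_{G_n}(H_n;R_n)$ whose morphisms have propagation bounded independently of $n$. Its idempotent completion is denoted by $\mathcal H(R_\bullet)$, or by $\mathcal H(R)$ for a constant sequence. Forgetting control gives a functor
$$\Psi=(\Psi_n)_n\colon\mathcal H(R_\bullet)\to\prod_n\operatorname{Proj}(R_nG_n).$$

If $m_n\to\infty$, let $X$ be the coarse disjoint union of the spaces $G_n\backslash H_n$. Taking coinvariants defines $\rho\colon E_*(\mathcal H(R))\to E_*(\mathcal C^{lf}(X;R))$. The next lemma is a variant of the lifting argument in [Ze1, Section 4].

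**Lemma 2.2.** *If $m_n\to\infty$, there is a commutative square*
$$\begin{array}{ccc}
\operatorname{colim}_d H_j^{lf}(P_d(X);E(R))&\xrightarrow{\ \alpha_X\ }&E_j(\mathcal C^{lf}(X;R))\\
\downarrow\lambda&&\downarrow\lambda\\
\frac{\prod_n}{\bigoplus_n}H_j(BG_n;E(R))&\longrightarrow&\frac{\prod_n}{\bigoplus_n}E_j(RG_n)
\end{array}$$
*whose lower row is given by the classical assembly maps, and $\lambda\rho$ is induced by $\Psi$.*

*Proof.* Fix $d$. For almost all $n$, the complex $P_d(G_n\backslash H_n)$ is a component of $P_d(X)$. It equals $G_n\backslash P_d(H_n)$ once $m_n>3d$. The distance from a vertex of $H_n$ extends affinely to a $d$-Lipschitz function on $P_d(H_n)$. Hence non-trivial elements of $G_n$ move all points of $P_d(H_n)$ by at least $m_n/d-2$.

Pull modules back along these covers. For almost all $n$, a given morphism has a unique equivariant lift of the same propagation, and lifting respects a given composition. We obtain a functor
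$$\mathcal O^{lf}(P_d(X))\to\operatorname*{colim}_N\prod_{n\ge N}\mathcal O_{G_n}(P_d(H_n))$$
that respects the involutions and the subcategories $\mathcal T$. Apply $E$, which commutes with filtered colimits, project to the factors, and pass to homotopy fibres. Lifting undoes taking coinvariants, which gives the last claim. ∎

### 2.3 Products

Let $W=(W_n)$ be a sequence of $R_nG_n$-modules that are finitely generated free over $R_n$. For $M\in\mathcal H(R_\bullet)$, give $M\otimes W$ the diagonal action and the support of $M$. We denote the induced products by a dot. In particular, a sequence $\nu=(\nu_n)$ of positive integers acts through the trivial modules $R_n^{\nu_n}$.

**Lemma 2.3.** *For $y\in K_i(\mathcal H(R_\bullet))$ and $z\in K_j(\mathcal H(R_\bullet))$ with $i,j\ge0$, we have*
$$y\cdot\Psi(z)=\Psi(y)\cdot z.$$
*The same holds for $y\in L_i(\mathcal H(R_\bullet))$ and a non-singular symmetric form $z$ in $\mathcal H(R_\bullet)$.*

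*Proof.* We suppress $n$. For $0\le i\le m$, let $T_i(M,N)$ be the module $M\otimes N$ in which $M_a\otimes N_b$ is placed at $(b_1,\dots,b_i,a_{i+1},\dots,a_m)$. The propagation of a tensor product of morphisms is at most the sum of their propagations. The identity $T_{i-1}\to T_i$ has propagation at most one.

Put $T=\bigoplus_{0<i<m}T_i$. Shifting the summands by one step gives a natural isomorphism $T_0\oplus T\cong T\oplus T_m$ of bi-additive functors on $\mathcal H(R_\bullet)$, compatible with forms. So $T_0$ and $T_m$ induce the same pairing. These are the two sides of the formula. ∎

## 3 Matrix Factorizations

### 3.1 A Family of Factorizations

Let $k$ be a prime field, let $m\ge2$, and let $w\ge2$ be invertible in $k$. Choose a form $f(x,y)=xy\,h(x,y)$ of degree $w$ without multiple factors, with $h=1$ if $w=2$. Put
$$q=\sum_{i=1}^mf(x_i,y_i),\qquad Q=\{q=0\}\ \subset\ Q'=\{q^2=0\}\ \subset\ \mathbb P^{2m-1}_k .$$
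By Euler's formula $Q$ is smooth. Its dimension is $2m-2$.

Let $B=k[e_1,\dots,e_m]/(e_i^2-e_i)$ be the ring of functions on $\{0,1\}^m$. The *degree* of a matrix over $B$ always refers to the variables $e_i$. For $s\in\{0,1\}^m$, let $|s|$ be the number of ones. Put
$$l_i=e_ix_i+(1-e_i)y_i,\qquad l_i'=\big(e_iy_i+(1-e_i)x_i\big)h(x_i,y_i),$$
so that $l_il_i'=f(x_i,y_i)$. Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_m$, with contraction operators $\iota_i$. The operator
$$\delta=\sum_i(l_i\iota_i+l_i'\theta_i)$$
has degree one and satisfies $\delta^2=q$. At each $s$ it gives maps $\delta_s\colon\mathcal C^n\to\mathcal C^{n+1}$ between the bundles
$$\mathcal C^n=\bigoplus_{j\equiv n\ (2)}\Lambda^j\otimes\mathcal O\Big(\frac{wn+(w-2)j}2\Big),\qquad n\in\mathbb Z .$$
On $Q$ these maps form a complex. Differentiating $\delta^2=q$ shows that the partial derivatives of $q$ act null-homotopically. So the complex is locally split exact, and its cycles $\mathcal Z^n_s\subset\mathcal C^n|_Q$ are vector bundles.

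Let $L_s\cong\mathbb P^{m-1}$ be the subspace of $Q$ on which the forms $l_i(s)$ vanish. Write $\mathbf 1=(1,\dots,1)$.

**Lemma 3.1.**

1. *In $K_0(Q)$, the difference $[\mathcal Z_s^1]-[\mathcal O_{L_s}]$ is a combination of classes $[\mathcal O(a)]$ that does not depend on $s$.*
2. *If a coherent sheaf $\mathcal F$ is supported on $L_{\mathbf 1}$ with generic length $\mu$, then*
$$\chi\big([\mathcal O_{L_s}]\cdot[\mathcal F]\big)=\mu\,\frac{1-(1-w)^{|s|}}w .$$

*Proof.* The forms $l_i(s)$ are a regular sequence, and $q=\sum l_il_i'$. Tate's resolution of $\mathcal O_{L_s}$ over $Q$ [Tat] has as its $n$-th term the quotient of $\mathcal C^{-n}|_Q$ by the summands with $j>n$. Its differential is induced by $\delta_s$, and for $n\ge m$ it agrees with our complex. Truncate it at a large even $N$. Up to terms independent of $s$, this gives $[\mathcal O_{L_s}]=[\mathcal Z_s^{1-N}]$. The relations $[\mathcal Z^n_s]+[\mathcal Z_s^{n+1}]=[\mathcal C^n]$ now give (1).

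The spaces $L_s$ and $L_{\mathbf 1}$ have complementary dimensions. So the Euler characteristic in (2) is $\mu$ times their intersection number. They meet in a $\mathbb P^{|s|-1}$, which is empty if $|s|=0$. If $t$ denotes the hyperplane class, the excess bundle has total Chern class
$$\frac{(1+t)^m}{(1+wt)(1+t)^{m-|s|}}=\frac{(1+t)^{|s|}}{1+wt}.$$
By the excess intersection formula [Ful, Section 6.3], the intersection number is the coefficient of $t^{|s|-1}$. This coefficient is $(1-(1-w)^{|s|})/w$. ∎

### 3.2 Bundles on the Thickening

For a vector bundle $F'$ on $Q'$ we write $F=F'|_Q$.

**Definition 3.2.** The bundle $F'$ is *positive* if the higher cohomology of $F(a)$ for $a\ge-3w$, and of all $\mathcal Z^1_s\otimes F$, vanishes. Let $\mathcal E$ be the exact category of positive bundles.

Positive bundles are closed under extensions and under cokernels of admissible monomorphisms. Every bundle $F'$ embeds admissibly into a positive bundle of the form $F'(a)^r$. By dimension shifting, $F'$ has a finite coresolution by positive bundles. The resolution theorem gives $K_j(\mathcal E)\cong K_j(Q')$ for $j\ge0$.

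Put $C^n(F)=B\otimes H^0(Q,\mathcal C^n\otimes F)$, and let $Z^n(F)\subset C^n(F)$ be the kernel of $\delta$. The following lemma is the source of all control in this article.

**Lemma 3.3.** *If $F'$ is positive, there are maps $\eta\colon C^n(F)\to C^{n-1}(F)$ of degree at most one such that $\delta\eta+\eta\delta=1$ on $C^n(F)$ for all $n\ge-4$. In particular, $Z^n(F)$ is the image of the idempotent $\delta\eta$, which has degree at most two.*

*Proof.* For $a\ge-2w$, positivity gives an exact sequence
$$0\to H^0(F(a-w))\xrightarrow{\,q\,}H^0(F'(a))\to H^0(F(a))\to0 .$$
Choose $k$-linear splittings. They identify $B\otimes H^0(Q',\mathcal C^n\otimes F')$ with $C^n(F)\oplus C^{n-2}(F)$ by maps of degree zero. In these coordinates, $\delta$ and $q$ act as
$$\begin{pmatrix}\delta&0\\ \eta&\delta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0\\1&0\end{pmatrix},$$
where $\eta$ has degree at most one. The square of the first matrix is the second. ∎

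Now let $G$ be a finite group whose order is invertible in $k$. Let $e_i$ act on $k[G^m]$ by averaging over the $i$-th letter. This commutes with $G$, and it turns a matrix of degree $r$ over $B$ into a morphism of propagation at most $r$. Define
$$\Phi(F')=k[G^m]\otimes_BZ^1(F).$$

**Lemma 3.4.** *For any sequence of such data $(k_n,m_n,w_n,G_n)$, the functors $\Phi$ combine to an exact functor $\prod_n\mathcal E_n\to\mathcal H(k_\bullet)$.*

*Proof.* Objects are given by idempotents of propagation at most two. A bundle map induces a map of degree zero on $C^1$ that preserves $Z^1$.

A short exact sequence $F_1'\to F_2'\to F_3'$ gives short exact sequences on $C^0$ and $C^1$, which split by maps of degree zero. Let $\sigma$ be such a section on $C^0$. Then $\delta\sigma\eta$ is a section of $Z^1(F_2)\to Z^1(F_3)$. The kernel of the latter map is $Z^1(F_1)$, whose inclusion is inverted on its image by the retraction on $C^1$. So the sequence splits with a universal bound on the propagation. ∎

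## 4 The $K$-Theory of Hamming Cubes

### 4.1 Prime Fields

We write $\mathrm{triv}$ and $\mathrm{reg}$ for the classes of the trivial and the regular representation.

**Proposition 4.1.**

1. *Let $p_n$ be primes with $p_n\nmid|G_n|$. There is $\omega\in K_0(\mathcal H(\mathbb F_{p_\bullet}))$ with $\Psi_n(\omega)=p_n^{m_n-1}\,\mathrm{triv}$ for all $n$.*
2. *For every $a\in K_j(\mathbb Q)$ with $j\ge1$, there is $\omega_a\in K_j(\mathcal H(\mathbb Q))$ with $\Psi_n(\omega_a)=a\cdot\mathrm{triv}$ for all $n$.*

*Proof.* We first work with a single index. The summand of $k[G^m]$ on which $B$ acts through $s$ has class $(\mathrm{reg}-1)^{m-|s|}$. After forgetting control, $\Phi$ therefore induces the restriction $K_j(Q')\to K_j(Q)$, followed by
$$\Theta\colon K_j(Q)\to K_j(kG),\qquad\Theta(v)=\sum_sR\Gamma(\mathcal Z^1_s\otimes v)\cdot(\mathrm{reg}-1)^{m-|s|}.$$
For $\mathcal F$ as in Lemma 3.1 we obtain, with some integer $c$,
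$$\Theta[\mathcal F]=c\,\mathrm{reg}^m+\mu\,\frac{\mathrm{reg}^m-(\mathrm{reg}-w)^m}w\equiv\mu(-w)^{m-1}\,\mathrm{triv}\pmod{\mathbb Z\cdot\mathrm{reg}}.$$
It remains to find such classes that extend to $Q'$.

Let $k=\mathbb F_p$. The ideal of $Q$ in $Q'$ has square zero, so the Frobenius map $\mathrm{Fr}$ of $Q$ extends to a morphism $Q'\to Q$. Hence $\mathrm{Fr}^*[\mathcal O_{L_{\mathbf 1}}]$ comes from $K_0(Q')$. Since $Q$ is smooth, $\mathrm{Fr}$ is flat, and $\mathrm{Fr}^*\mathcal O_{L_{\mathbf 1}}$ has generic length $p^{m-1}$.

Let $k=\mathbb Q$. By Goodwillie's theorem and Zariski descent, the Chern character $K(Q',Q)\to HC^-(Q',Q)$ is an equivalence [Goo, CHSW]. So a class in $K_j(Q)$ extends to $Q'$ if its image in $HC_j^-(Q)$ is zero. The class $a\cdot[\mathcal O_{L_{\mathbf 1}}]$ is the image of $a$ under the exact functor $V\mapsto V\otimes\mathcal O_{L_{\mathbf 1}}$. Its Chern character therefore comes from $HC_j^-(\mathbb Q)=0$, and it extends.

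For each $n$, use two coprime values of $w$, and take an integral combination that removes the factor $(-w)^{m-1}$. By the product theorem and Lemma 3.4, these classes combine to an element of $K_j(\mathcal H(k_\bullet))$. The remaining multiples of $\mathrm{reg}$ are represented by modules on a single orbit, so they can be subtracted. ∎

**Corollary 4.2.** *In the situation of Proposition 4.1(1), and for $j\ge0$, the kernel and the cokernel of*
$$\Psi\colon K_j(\mathcal H(\mathbb F_{p_\bullet}))\to\prod_nK_j(\mathbb F_{p_n}G_n)$$
*are annihilated by the sequence $\nu=(p_n^{m_n-1})$.*

*Proof.* We have $\Psi(v\cdot\omega)=\nu v$. Lemma 2.3 gives $\Psi(y)\cdot\omega=y\cdot\Psi(\omega)=\nu y$. ∎

### 4.2 The Integers

The sequence $p=(p_n)$ is a central non-zero-divisor on $\mathcal H(\mathbb Z)$. Matrices modulo $p_n$ lift without changing their support. So $\mathcal H(\mathbb F_{p_\bullet})$ is the idempotent completion of $\mathcal H(\mathbb Z)/p$. Viewed as modules over $\mathcal H(\mathbb Z)$, its objects are summands of cokernels of maps $p\colon M\to M$. They thus have finitely generated projective resolutions of length one, and the resolution theorem gives a transfer
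$$\operatorname{tr}\colon K_*(\mathcal H(\mathbb F_{p_\bullet}))\to K_*(\mathcal H(\mathbb Z)).$$
The functor $\Psi_n$ keeps these resolutions exact, so it takes $\operatorname{tr}$ to the usual transfer. For a constant prime $p$ we also have the projection formula $y\cdot\operatorname{tr}(b)=\operatorname{tr}(y\cdot b)$ for $y\in K_*(\mathcal H(\mathbb Z))$ and $b\in K_*(\mathbb F_p)$. It holds on the level of spectra, since tensoring a projective $\mathcal H(\mathbb Z)$-module with abelian groups is exact.

*Proof of Theorem B.* Let $j\in\{0,1\}$. Enumerate all quadruples $(G_n,m_n,p_n,v_n)$ with $p_n\nmid|G_n|$ and $v_n\in K_j(\mathbb F_{p_n}G_n)$. Consider the class $\operatorname{tr}((v_n)\cdot\omega)\in K_j(\mathcal H(\mathbb Z))$. For $j=0$ it is represented, up to free modules, by a single idempotent. For $j=1$ it is represented by a single automorphism. Hence there is one constant $C$ such that every class $p^{m-1}\operatorname{tr}(v)$ has a representative over $G^m$ of the required kind. Direct sums preserve this bound.

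Let $A$ be the kernel of the rank on $K_0(\mathbb ZG)$, respectively the group $SK_1(\mathbb ZG)$. It is finite. Let $S$ be the set of integers prime to $|G|\,|A|$. Every $x\in A$ dies in $K_j(S^{-1}\mathbb ZG)$. For $j=0$ this is Swan's theorem [Swa]. For $j=1$ it holds because $SK_1$ of a commutative semilocal ring is zero.

By localization and dévissage, $x$ is a finite sum of classes $\operatorname{tr}(v_p)$ with $p\in S$ prime. Each summand dies over $\mathbb QG$ and so lies in $A$, on which $p$ acts invertibly. Each summand is therefore a multiple of $p^{m-1}\operatorname{tr}(v_p)$. ∎

## 5 Signatures over Hamming Cubes

In this section $k=\mathbb Q$, $w=2$, $m\equiv1\pmod4$ and $m\ge5$. We put $r=m-1$, so that $\dim Q=2r$ and $\omega_Q=\mathcal O(2-2m)$.

**Proposition 5.1.** *There are integers $a_m$ and $b_m\ne0$ and an invertible symmetric matrix $M$ over $B$ with*
$$\operatorname{sig}M(s)=a_m+b_m(-1)^{|s|}.$$
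*The degrees of $M$ and $M^{-1}$ are bounded independently of $m$.*

### 5.1 Preparations

Let $(V,D)$ be a finite complex of finitely generated projective modules over a commutative $\mathbb Q$-algebra. Let $\varphi\colon V\to V^\vee[-2r]$ be a symmetric homotopy equivalence. Up to signs, the symmetric matrix
$$A=\begin{pmatrix}\varphi&D^\vee\\ D&0\end{pmatrix}\quad\text{on }V^r\oplus(V^{r+1})^\vee\tag{1}$$
is a differential of the cone of $\varphi$. A contraction of the cone therefore gives a matrix $A'$ with $AA'A=A$. At a real point of the algebra, the signature of $A$ is that of $\varphi$ on $\ker D$, and hence on $H^r(V)$. Since $A$ has locally constant rank, this signature is locally constant.

For a vector bundle $U$ on $Q$ with a non-singular symmetric $\omega_Q$-valued form, let $\operatorname{sig}(U)$ be the signature of the Serre duality pairing on $H^r(Q,U)$. It vanishes on metabolic bundles and is congruent to $\chi(U)$ modulo 2. It is locally constant in real algebraic families, by the preceding paragraph applied to the derived direct image.

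Let $\langle\alpha,\beta\rangle$ be the coefficient of $\theta_1\cdots\theta_m$ in $\alpha^t\beta\in\Lambda$, where $\alpha\mapsto\alpha^t$ reverses the order of factors. The operators $\theta_i$ and $\iota_i$ are self-adjoint for this perfect pairing. As $m\equiv1\pmod 4$, the pairing is symmetric and matches even with odd degrees. So $(\delta_s\alpha,\delta_s\beta)\mapsto\langle\alpha,\delta_s\beta\rangle$ is a non-singular symmetric $\mathcal O(1)$-valued form on $\mathcal Z_s^1$.

**Lemma 5.2.** *There is a vector bundle $F'$ on $Q'$ with the following properties. Its restriction $F$ carries a non-singular symmetric $\mathcal O(1-2m)$-valued form. The number $\operatorname{sig}(\mathcal Z^1_s\otimes F)$ depends only on the parity of $|s|$, and it is different for the two parities.*

*Proof.* First consider $F_0=\mathcal Z^1_{\mathbf 1}(-m)$. Let $O(m)$ fix the coordinates $x_i+y_i$ and act in the standard way on the coordinates $x_i-y_i$. This preserves $q$. The bundle $\mathcal Z_s^1$ with its form is the pullback of $\mathcal Z^1_{\mathbf 1}$ under an element of determinant $(-1)^{m-|s|}$. Since $SO(m)$ is connected, $\operatorname{sig}(\mathcal Z_s^1\otimes F_0)$ depends only on the parity of $|s|$. By Lemma 3.1, the Euler characteristics for the two parities differ by one. So the two signatures are different.

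It now suffices to extend a positive multiple of the Witt class of $F_0$ to $Q'$. For every line bundle $\mathcal L$ on $Q'$, the restriction
$$W(Q',\mathcal L)\otimes\mathbb Q\to W(Q,\mathcal L)\otimes\mathbb Q$$
is bijective. Indeed, these are the Witt groups in degree zero of the categories of perfect complexes [Bal]. Rationally, the Witt groups of those categories satisfy Mayer–Vietoris for open covers. This follows from localization [Bal] and from the fact that idempotent completion changes them only by 2-primary torsion [HS]. On an affine $\mathbb Q$-scheme with trivial $\mathcal L$ they are the projective quadratic $L$-groups, which are unchanged by dividing out a nilpotent ideal [Wal]. Induction over a finite affine cover finishes the proof. ∎

### 5.2 A Form of Bounded Degree

*Proof of Proposition 5.1.* Take $F'$ from Lemma 5.2 and a finite coresolution $F'^\bullet$ of it by positive bundles. Write $C^n=C^n(F^\bullet)$ and $Z^n=Z^n(F^\bullet)$. These are complexes, with differential $D$.

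We treat all $m$ at once. We allow only idempotents, differentials, chain maps and homotopies whose degrees are bounded independently of $m$. This defines a triangulated homotopy category. By Lemma 3.3, the sequences
$$0\to Z^n\to C^n\xrightarrow{\delta}Z^{n+1}\to0\qquad(-1\le n\le2)\tag{2}$$
give triangles in it. Denote their connecting maps by $\partial$.

*Step 1: the map $\partial^2\colon Z^3\to Z^1[2]$ is zero.* In the coordinates of Lemma 3.3, the differential of $F'^\bullet$ acts as $\left(\begin{smallmatrix}D&0\\ \kappa&D\end{smallmatrix}\right)$, where $\kappa$ has degree zero. It has square zero and commutes with $\delta$. Hence
$$D\kappa+\kappa D=0,\qquad D\eta-\eta D=\delta\kappa-\kappa\delta .$$
So $z\mapsto(-\kappa z,\eta z)$ is a chain map from $Z^3$ to the cone of $\delta\colon C^1\to C^2$. Since $\delta\eta=1$ on $Z^3$, it splits the natural map from this cone to $Z^3$. The composite of that natural map with $\partial^2$ is zero, which proves the claim.

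*Step 2: duality.* The form on $F$ and the trace map of $Q$ define a morphism
$$H^0\big(Q,(F^\bullet\otimes F^\bullet)(1)\big)\to R\Gamma(Q,\omega_Q)\to\mathbb Q[-2r]$$
in the derived category of $\mathbb Q$. Represent it by a chain map and symmetrize. Together with $\langle-,-\rangle$, it gives pairings $(-,-)$ between $C^n$ and $C^{1-n}$. They have degree zero, and $\delta$ is self-adjoint for them.

Write $V^*=V^\vee[-2r]$. For $-1\le n\le2$, the adjoint $\psi_n\colon C^n\to(C^{1-n})^*$ is extended from a quasi-isomorphism over $\mathbb Q$, by Serre duality. Its cone therefore has a contraction of degree zero.

Define $\varphi_n\colon Z^n\to(Z^{2-n})^*$ by $\varphi_n(z)(\delta b)=(z,b)$. Then $(\varphi_n,\psi_n,\varphi_{n+1})$ maps the sequence (2) to the dual of the sequence (2) with index $1-n$. Let $T^n$ be the cone of $\varphi_n$. As the cone of $\psi_n$ is contractible, the connecting maps $\partial\colon T^{n+1}\to T^n[1]$ are isomorphisms.

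By Step 1, the map $\partial^2\colon T^3\to T^1[2]$ becomes zero in $Z^1[3]$. It thus factors through $(Z^1)^*[2]$. By the dual of Step 1, a further application of $\partial^2$ kills it. So the isomorphism $\partial^4\colon T^3\to T^{-1}[4]$ is zero. Hence $T^1$ has a contraction of bounded degree.

*Step 3: the matrix.* Form the matrix $A$ of (1) for the symmetric complex $(Z^1,\varphi_1)$, and extend it by zero to a free module. At $s$, the complex $Z^1$ computes $R\Gamma(\mathcal Z^1_s\otimes F)$. So $\operatorname{sig}A(s)=\operatorname{sig}(\mathcal Z_s^1\otimes F)$.

Step 2 gives $A'$ of bounded degree with $AA'A=A$. After replacing $A'$ by $A'^{\top}AA'$, it is symmetric and also satisfies $A'AA'=A'$. Then
$$M=\begin{pmatrix}A&1-AA'\\1-A'A&A'\end{pmatrix}\quad\text{has the inverse}\quad\begin{pmatrix}A'&1-A'A\\1-AA'&A\end{pmatrix}.$$
The form $M$ is the sum of the non-singular part of $A$, the inverse of that part, and a hyperbolic form. Thus $\operatorname{sig}M=2\operatorname{sig}A$, and Lemma 5.2 gives the claim. ∎

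**Corollary 5.3.** *Suppose that all $m_n\ge5$ are congruent to $1$ modulo $4$. Then there is a non-singular even symmetric form $z$ in $\mathcal H(\mathbb Z)$ such that $\Psi_n(z)$ has $G_n$-signature*
$$8\big(a_m\,\mathrm{reg}^m+b_m(\mathrm{reg}-2)^m\big),\qquad m=m_n .$$

*Proof.* Let $M$ act on a sum of copies of $\mathbb Q[G^m]$ with the standard inner product. Its $G$-signature is $\sum_s\operatorname{sig}M(s)\,(\mathrm{reg}-1)^{m-|s|}$, which is the expression in brackets. Multiply $M$ by a positive integer to make it integral. Choose $N>0$ such that $NM^{-1}$ is integral.

The quadratic form $E_8$ is hyperbolic modulo $N$, and a Lagrangian lifts to a summand of $\mathbb Z^8$. In a suitable basis, the Gram matrix of $E_8$ and its inverse are therefore
$$\begin{pmatrix}N\alpha&\beta\\ \beta^\top&\gamma\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\gamma'&\beta'\\ \beta'^\top&N\alpha'\end{pmatrix},$$
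with integral blocks and with $\alpha$ and $\gamma$ even. Put
$$z=\begin{pmatrix}NM^{-1}\otimes\alpha&1\otimes\beta\\1\otimes\beta^\top&M\otimes\gamma\end{pmatrix},\quad\text{so that}\quad z^{-1}=\begin{pmatrix}M\otimes\gamma'&1\otimes\beta'\\1\otimes\beta'^\top&NM^{-1}\otimes\alpha'\end{pmatrix}.$$
Both matrices are integral and have bounded propagation, and $z$ is even. Over $\mathbb Q$, the map $\operatorname{diag}(M^{-1},1)$ is an isometry from $z$ to $M\otimes E_8$. ∎

## 6 The Coarse Assembly Map

This section proves Theorem A.

### 6.1 The Space

For each $m\ge5$ with $m\equiv1\pmod4$, choose a prime $\ell(m)>m$ that does not divide $b_m$. Let $(G_n,m_n)$ enumerate the pairs $(G,m)$ with $1<|G|\le\ell(m)$, up to isomorphism. Then $m_n\to\infty$, and every non-trivial finite group occurs infinitely often. Let $X$ be the coarse disjoint union of the spaces $G_n\backslash H_n$. Below we construct classes on subsequences and extend them by zero.

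To embed $X$, send the orbit of $a\in G^m$ to the word $(a_i^{-1}a_j)_{i,j}$. For two points $a,b$, let $n_g$ count the indices $i$ with $b_i=ga_i$. Their orbits have distance $\Delta=m-\max_gn_g$. The associated words differ in $m^2-\sum_gn_g^2$ places, and this number lies between $m\Delta$ and $2m\Delta$. So the components of $X$ embed into $\ell^1$ with distortion at most two. Hence $X$ embeds coarsely into Hilbert space.

### 6.2 The Cokernel

By Lemma 2.2, it suffices to find a class in $E_j(\mathcal H(R))$ whose components have infinite or unbounded order modulo the images of the classical assembly maps. For a finite group, that image is rationally the image of $E_j(R)$.

In $L$-theory take the form $z$ of Corollary 5.3. Its $G_n$-signature is not a rational multiple of $\mathrm{reg}$.

For a field of characteristic $p$, take $\omega$ on a subsequence with $p\nmid|G_n|$, and extend scalars. For a field $R$ of characteristic zero, take $\omega_a$ with $a=\{2\}\in K_1(\mathbb Q)$ and $G_n=\mathbb Z/2$. Its components are $(2,1)\in R^\times\times R^\times$, and no non-zero power of this element is diagonal.

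For $K$-theory over $\mathbb Z$, the cokernel of classical assembly in degree one is $\operatorname{Wh}(G)$. If $G$ is abelian, it contains $SK_1(\mathbb ZG)$. For an odd prime $\ell$ we have [Oli, Chapter 9]
$$SK_1\big(\mathbb Z[(\mathbb Z/\ell)^3]\big)\cong(\mathbb Z/\ell)^{\ell(\ell-1)/2}.\tag{3}$$
Now apply Theorem B along a subsequence on which $\ell\to\infty$.

### 6.3 Torus Classes

Let $r=1$ in $L$-theory and $r=2$ in $K$-theory. Consider a subsequence with $G_n=(\mathbb Z/\ell_n)^r$ for odd primes $\ell_n$. The map
$$\gamma\colon\mathbb Z\to(\mathbb Z/\ell)^m,\qquad\gamma(t)=\big(\lfloor(t+i)/m\rfloor\big)_{0\le i<m}$$
changes one letter at each step. Its $r$-th power $\mathbb Z^r\to G^m$ is equivariant for the surjection $m\mathbb Z^r\to G$. It extends to a piecewise affine map $\mathbb R^r\to P_2(G^m)$ with a uniform Lipschitz constant.

Given a $\mathbb Z^r$-equivariant module over $\mathbb R^r$, restrict the action to $m_n\mathbb Z^r$. Divide by the kernel of $m_n\mathbb Z^r\to G_n$, and push forward along this map. This defines a functor $\mathcal C_{\mathbb Z^r}(\mathbb R^r;\mathbb Z)\to\mathcal H(\mathbb Z)$. Dividing by $G_n$ as well gives a functor $\mathcal O_{\mathbb Z^r}(\mathbb R^r)\to\mathcal O^{lf}(P_2(X))$.

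The assembly map for $\mathbb Z^r$ is bijective. Apply the two functors to the symbol $\{t_1,t_2\}\in K_2(\mathbb Z[\mathbb Z^2])$, respectively to a generator of $L_1(\mathbb Z[\mathbb Z])\cong\mathbb Z$, and to its preimage in homology. We obtain classes
$$y\in E_r(\mathcal H(\mathbb Z)),\qquad x\in H_r^{lf}(P_2(X);E(\mathbb Z)),\qquad\alpha_X(x)=\rho(y).$$
We keep these names after extending scalars.

A fundamental class of a torus restricts to a fundamental class on every finite cover. So, up to 2-torsion, the $n$-th component of $\lambda(x)$ is the class of the torus $T^r\to BG_n$ times a generator of $E_0(\mathbb Z)$. This torus represents a generator of $H_r(G_n;\mathbb Z)=\mathbb Z/\ell_n$.

Finally, we may tensor with modules or symmetric forms $W_n$ before dividing by $G_n$. This gives classes $x\cdot W$ with $\alpha_X(x\cdot W)=\rho(y\cdot W)$.

### 6.4 The Kernel

**$L$-theory.** Take $\ell_n=\ell(m_n)$. The class $y$ comes from $L_1^h$, and $L_1^h(\mathbb ZG_n)=0$ because $G_n$ has odd order [Bak]. A formation represents zero exactly if it is stably isomorphic to a boundary. In a product of categories this can be checked factor by factor. Thus $\Psi(y)=0$.

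Let $z$ be the form of Corollary 5.3, and put $W=\Psi(z)$. Lemma 2.3 gives $y\cdot W=\Psi(y)\cdot z=0$. So $x\cdot W$ lies in the kernel of $\alpha_X$.

On $H_1(S^1;L(\mathbb Z))\cong L_0(\mathbb Z)$, twisting with $W_n$ is multiplication by the ordinary signature of $W_n$. This signature is congruent to $8b_m(-2)^m$ modulo $\ell_n$, so it is prime to $\ell_n$. At the prime $\ell_n$, the reduced Atiyah–Hirzebruch spectral sequence for $H_*(BG_n;L(\mathbb Z))$ is concentrated in odd total degree and therefore collapses. Hence the $n$-th component of $\lambda(x\cdot W)$ has order at least $\ell_n$. So $x\cdot W$ has infinite order.

**Fields of characteristic $p$.** Take $\ell_n\to\infty$ with $\ell_n\ne p$. Then $K_2(\mathbb F_pG_n)=0$. By Corollary 4.2 we have $\nu y=0$ over $\mathbb F_p$, where $\nu=(p^{m_n-1})$. So $\nu x$ lies in the kernel over any field $R$ of characteristic $p$. The rank map $K(R)\to H\mathbb Z$ sends the $n$-th component of $\lambda(\nu x)$ to a generator of $H_2(G_n;\mathbb Z)$. So $\nu x$ has infinite order.

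**The rationals.** Take $\ell_n\to\infty$. We have $\Psi_n(y)=\{\pm g_1,\pm g_2\}$ for the standard generators $g_i$ of $G_n$. If $\zeta$ is a root of unity of odd order, then $\{\zeta,\zeta\}=\{\zeta,-1\}=0$. Checking in each factor of $\mathbb QG_n$ gives $4\Psi(y)=0$.

Let $a=\{2\}\in K_1(\mathbb Q)$. Proposition 4.1 and Lemma 2.3 give $4y\cdot a=4\Psi(y)\cdot\omega_a=0$. So $4x\cdot a$ lies in the kernel. The boundary map $K(\mathbb Q)\to\Sigma K(\mathbb F_2)$, followed by the rank, sends the $n$-th component of $\lambda(4x\cdot a)$ to a generator of $H_2(G_n;\mathbb Z)$. So this class has infinite order too.

**$K$-theory of the integers.** Take $\ell_n=\ell=691$. The group $K_{22}(\mathbb Z)$ is cyclic of order $\ell$, and a generator $a$ becomes divisible by $\ell$ in $K_{22}(\mathbb Q)$, see [Ban] and [Wei, Chapter VI]. By localization, its reduction $\bar a\in K_{22}(\mathbb Z;\mathbb Z/\ell)$ is a finite sum
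$$\bar a=\sum_{p\in S}\operatorname{tr}(v_p),\qquad v_p\in K_{22}(\mathbb F_p;\mathbb Z/\ell).$$
We may assume $\ell\notin S$, since $K_{22}(\mathbb F_\ell;\mathbb Z/\ell)=0$.

We claim that $2\ell y=0$. The class $y$ is the external square of a class $u\in K_1$ over the cubes $(\mathbb Z/\ell)^{m_n}$. Here $u$ is the cyclic permutation of the $\ell m$ points of the loop $\gamma$. It suffices to show $2\ell u=0$.

Automorphisms of propagation zero have classes killed by 2, by the product theorem and $K_1(\mathbb Z)=\{\pm1\}$. Apply Lemma 2.3 with $z$ the module of rank one on a single orbit. It shows that $u\cdot\mathbb Z[\mathbb Z/\ell]$ is such a class. On the other hand, consider the bijection
$$(t,g)\mapsto(t,\,g-\lfloor t/m\rfloor)\quad\text{of}\quad\mathbb Z/\ell m\times\mathbb Z/\ell .$$
It has propagation zero and turns the diagonal action into the action on the first factor. It carries $u\otimes\mathbb Z[\mathbb Z/\ell]$ to the sum of $\ell$ copies of $u$, composed with a permutation of propagation zero. This proves the claim.

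Let $\beta$ be the Bockstein map, and choose $\tilde y\in K_3(\mathcal H(\mathbb Z);\mathbb Z/\ell)$ with $\beta\tilde y=2y$. The projection formula gives
$$2y\cdot a=\beta(\tilde y\cdot\bar a)=\sum_{p\in S}\operatorname{tr}\beta(\tilde y\cdot v_p).$$
The class $\beta(\tilde y\cdot v_p)$ lies in $K_{24}(\mathcal H(\mathbb F_p))$. Since $K_{24}(\mathbb F_pG_n)=0$, Corollary 4.2 shows that it is killed by $(p^{m_n-1})$. Put $\nu_n=2\prod_{p\in S}p^{m_n-1}$. Then $\nu y\cdot a=0$, so $\nu x\cdot a$ lies in the kernel of $\alpha_X$.

As $22<2\ell-3$, the $\ell$-localization of $\tau_{\le22}K(\mathbb Z)$ is a sum of Eilenberg–MacLane spectra. So there is a map $K(\mathbb Z)\to\Sigma^{22}H\mathbb Z/\ell$ that is non-zero on $a$. It sends each component of $\lambda(\nu x\cdot a)$ to a unit times the class of the torus in $H_2(G_n;\mathbb Z/\ell)$, which is non-zero. Hence $\nu x\cdot a\ne0$. This completes the proof of Theorem A. ∎

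**Remark 6.1.** By Lemma 2.2, the last argument also shows that $H_{24}(BG;K(\mathbb Z))\to K_{24}(\mathbb ZG)$ is not injective for $G=(\mathbb Z/691)^2$. An example of this kind over $\mathbb Z$ is asked for in [UW, Remark 3].

## 7 Thin Automorphisms

For every $N$, the algebraic thin $h$-cobordism theorem [Bar, Theorem 2.10] provides a number $\varepsilon_N>0$ with the following property. Let $Y$ be a free simplicial $G$-complex of dimension at most $N$, with the $\ell^1$-metric. If an equivariant automorphism over $Y$ and its inverse have propagation at most $\varepsilon_N$, then its Whitehead torsion vanishes.

Let $G=(\mathbb Z/3)^3$. Using (3), fix a non-zero element $\tau\in SK_1(\mathbb ZG)\subset\operatorname{Wh}(G)$.

**Corollary 7.1.** *We have $\varepsilon_N<2C/(N+1)$ for all $N\ge1$. Over Milnor's model of $EG$, the class $\tau$ has representatives which, together with their inverses, have arbitrarily small propagation.*

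*Proof.* The join of $m$ copies of $G$ is a free $G$-complex of dimension $m-1$. Send $a\in G^m$ to the barycentre of the corresponding top simplex. This map is equivariant and multiplies distances by $2/m$. Now apply Theorem B. ∎

**Corollary 7.2.** *For every $m\ge2$ there is a finite connected $G$-graph of degree at most $27$ with the following properties. Non-trivial elements of $G$ move all vertices by at least $m$. The class $\tau$ is represented over the graph by an automorphism which, together with its inverse, has propagation $O(\log m)$.*

*Proof.* Let $T$ be a rooted binary tree of depth $\lceil\log_2m\rceil$ with leaves $1,\dots,m$. Take one copy of $T$ for each point of $G^m$. Join the $i$-th leaves of two copies whenever the corresponding points differ exactly in the $i$-th letter. The projection to $G^m$ is 1-Lipschitz. The inclusion of $G^m$ as the set of roots is $(2\lceil\log_2m\rceil+1)$-Lipschitz. Apply Theorem B again. ∎

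Thus, even for graphs of bounded degree, an injectivity radius that forces the Whitehead torsion to vanish must be at least exponential in the propagation.
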